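\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\un}{\underline}
\newcommand{\pb}{{}^p b}
\newcommand{\Nt}{N_{\mathrm{tor}}}
\newcommand{\Np}{N_{\mathrm{np}}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\title{Non-Perverse Parity Sheaves in Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

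\begin{document}

\begin{abstract}
We show that the flag variety of $GL_N$ carries a non-perverse indecomposable parity sheaf in every characteristic $p\leq N^{cN}$, where $c>0$ is an absolute constant. If $p^m\leq N^{cN}$, it carries one with perverse cohomology in degree at least $m$. The least rank in which non-perversity appears is at most twice the least rank in which $p$-torsion appears.
\end{abstract}

\maketitle

\section{Introduction}

Parity sheaves \cite{JMW} replace intersection cohomology complexes when the field of coefficients has positive characteristic. Let $G=GL_N(\C)$, let $B\supset T$ be the subgroups of upper triangular and diagonal matrices, and let $k$ be a field. For $w\in S_N$ write $C_w\subset G/B$ for the Schubert cell. There is a unique indecomposable complex $\E_w$ of sheaves of $k$-vector spaces which is constructible along the Schubert cells, is supported on $\overline{C_w}$, restricts to $\un k[\ell(w)]$ on $C_w$, and has stalks and costalks only in degrees congruent to $\ell(w)$ modulo $2$. It is self-dual. In characteristic zero it is the intersection cohomology complex. We take $k=\F_p$ unless we say otherwise, and ask for which $p$ and $N$ some $\E_w$ fails to be perverse.

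Libedinsky and Williamson \cite{LW} found the first example, with $p=2$ and $N=15$. They had hoped for an analogue of Williamson's theorem \cite{W1} that torsion primes grow exponentially with $N$, but found examples only in characteristic $2$. McNamara \cite{McN} then treated every prime. For $q=p^d\geq l\geq 3$ he constructed $y\in S_{q(l+2)}$ such that $\E_y$ has perverse cohomology in degree at least $l-2$. In these examples $p\leq N/5$ and $l-2<\sqrt N$, and he left open the existence of examples with $p$ above the Coxeter number $N$. Baine and Tubbenhauer \cite{BT} recently deduced from these examples that, for fixed $p$, almost every $\E_w$ is non-perverse as $N\to\infty$. The bound which they record for the first rank containing an example is still $5p$ for odd $p$.

We bring this bound down to $O(\log p/\log\log p)$. In particular the positivity conditions studied by Achar and Riche \cite{AR} fail far beyond the Coxeter number. The proof has three parts. We turn any example of $p$-torsion into a non-perverse parity sheaf in twice the rank. We improve the exponential growth of torsion primes to factorial growth, and show that every prime in this range occurs. Finally we pack about $N\log N$ copies of a fixed singularity into one Schubert variety, which gives perverse cohomology in degree of order $N\log N$ for fixed $p$.

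Several ingredients come from earlier work. The deduction of non-perversity from a character computation and a missing summand follows \cite{LW}. The evaluation of an intersection form by Demazure operators is due to He and Williamson \cite{HW,W1,W2}, and Proposition \ref{prop:wiring} is a version of it with many blocks. The use of diagonal classes to transmit a variable is visible in the singularities of \cite{KS,McN}. The orders in Lemma \ref{lem:orders} generalise the bit-reversal arrangement, which gives $N\log N$ tangencies among $N$ curves (see \cite{PS,AK}) and underlies the Bruhat hypercubes of \cite{ELPSW}.

\section{Statement of the results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $p$ be a prime and let $m,N$ be positive integers with $p^m\leq N^{cN}$. Then there is $y\in S_N$ such that
\[
\E_y\not\cong{}^p\tau_{\leq m-1}(\E_y).
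\]
\end{theorem}

Here ${}^p\tau$ denotes perverse truncation. We write $\amp(y)$ for the largest degree in which $\E_y$ has perverse cohomology. Equivalently, $\amp(y)$ is the largest $i$ such that $H^{i-\ell(x)}(\E_y)_x\neq0$ for some $x$. The conclusion of the theorem is that $\amp(y)\geq m$. By self-duality, $\E_y$ is perverse exactly when $\amp(y)=0$.

Let $\Nt(p)$ be the least $N$ for which the $p$-canonical basis of $S_N$ differs from the Kazhdan--Lusztig basis. Equivalently, it is the least $N$ for which $p$-torsion occurs in a stalk or costalk of an integral intersection cohomology complex of a Schubert variety in $G/B$. Let $\Np(p)$ be the least $N$ for which some $\E_y$ with $y\in S_N$ is not perverse. Theorem \ref{thm:main} follows from the next three theorems.

\begin{theorem}\label{thm:double}
For every prime $p$ we have $\Nt(p)\leq\Np(p)\leq2\Nt(p)$.
\end{theorem}

\begin{theorem}\label{thm:torsion}
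If $N$ is sufficiently large, then $\Nt(p)\leq N$ for every prime $p\leq N^{N/2600}$.
\end{theorem}

\begin{theorem}\label{thm:pack}
Let $w\in S_n$ with $n\geq2$, and let $q,l$ be positive integers with $qn^l\leq N$. Then there is $y\in S_N$ with $\amp(y)\geq q\,l\,n^{l-1}\amp(w)$.
\end{theorem}

Theorem \ref{thm:double} already gives examples of moderate size above the Coxeter number. By \cite{W1}, the Fibonacci number $F_{i+1}$ occurs as torsion in rank $3i+5$. Taking $i=10$ gives $\Nt(89)\leq35$, so there is a non-perverse parity sheaf in characteristic $89$ on the flag variety of $GL_{70}$.

Theorem \ref{thm:double} determines $\Np(p)$ in terms of $\Nt(p)$ up to a factor of two. We have not been able to decide whether the order $N\log N$ for $m\log p$ in Theorem \ref{thm:main} is optimal. It cannot be raised beyond $N^2$ in either variable: we have $\amp(y)\leq\binom N2$ for dimension reasons, and the following holds.

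\begin{proposition}\label{prop:count}
The number of primes with $\Nt(p)\leq N$ is at most $2^{O(N^2)}$. Hence $\Np(p)\geq c'\sqrt{\log p}$ for a set of primes of density one, where $c'>0$ is an absolute constant.
\end{proposition}

\section{The Hecke category}\label{sec:hecke}

Let $H_y$ and $b_y$ be the standard and Kazhdan--Lusztig bases of the Hecke algebra, with $b_s=H_s+v$. For a word $\un w=s_1\cdots s_L$ put $b_{\un w}=b_{s_1}\cdots b_{s_L}$. If $ys<y$ then $b_yb_s=(v+v^{-1})b_y$. Otherwise $b_yb_s$ is a combination, with non-negative integer coefficients, of elements $b_{y'}$ with $y's<y'\leq ys$. The same holds on the left.

We use the diagrammatic Hecke category \cite{EW} attached to $GL_N$ and $k$, with polynomial ring $R=k[x_1,\dots,x_N]$, Bott--Samelson objects $B_{\un w}$ and indecomposable objects $B_w$. By \cite[Part III]{RW} it is monoidally equivalent to the category of $B$-equivariant parity complexes on $G/B$, with $B_w$ corresponding to $\E_w$. The character map $\ch$ is multiplicative, $\ch B_{\un w}=b_{\un w}$, and the $p$-canonical basis is
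\[
\pb_w=\ch B_w=\sum_{y,j}\dim H^j(\E_w)_y\;v^{-\ell(y)-j}H_y .
\]
By \cite[\S4]{JW}, $\pb_w=b_w+\sum_{y<w}a_{y,w}b_y$, where the $a_{y,w}$ are self-dual Laurent polynomials with non-negative coefficients. Comparing the two expansions shows that $\E_w$ is perverse if and only if every $a_{y,w}$ is an integer.

Fix a reduced word $\un y$ for each $y$. Call a morphism to or from $B_{\un y}$ \emph{lower at $y$} if it is a sum of morphisms which factor through shifts of objects $B_{\un u}$ with $u<y$. We need the following consequence of the double leaves theorem \cite[\S6]{EW}.

\begin{proposition}\label{prop:LL}
Let $\un w$ be any word. Modulo morphisms which are lower at $y$, the left $R$-module $\Hom^\bullet(B_{\un w},B_{\un y})$ has a basis of light leaves, one for each subexpression of $\un w$ with product $y$. This holds for any choices made in constructing the light leaves. The degree of a light leaf is the defect of its subexpression, to which each omitted letter contributes $\pm1$ and the other letters contribute $0$. The same holds for $\Hom^\bullet(B_{\un y},B_{\un w})$, with the light leaves turned upside down.
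\end{proposition}

In particular, $\End^\bullet(B_{\un y})$ modulo lower morphisms is $R$. We also need a standard property of the Kazhdan--Lusztig basis.

\begin{lemma}\label{lem:coset}
Let $W_I$ be a standard parabolic subgroup, let $d$ be minimal in $dW_I$, and let $\un d$ be a reduced word for $d$. For $u\in W_I$, the difference $b_{\un d}b_u-b_{du}$ is a combination of elements $b_y$ with $yW_I<dW_I$.
\end{lemma}

\begin{proof}
Let $J$ be the span of these $b_y$. It is also spanned by the corresponding $H_y$, so it is stable under right multiplication by $b_u$, and $b_{\un d}\in H_d+J$. Modulo $J$, both $b_{\un d}b_u$ and $b_{du}$ therefore lie in $H_{du}+\sum_{u'\in W_I}v\Z[v]H_{du'}$. Thus the coefficient of each $b_{du'}$ in their difference lies in $v\Z[v]$. It is also self-dual, so it is zero.
\end{proof}

\section{Doubling}

In this section we prove Theorem \ref{thm:double}. Its first inequality is clear. For the second, put $n=\Nt(p)$ and let $w\in S_n$ be minimal with $\pb_w\neq b_w$. Choose a simple reflection $s$ with $ws<w$. Then $B_w$ is a summand of $B_{ws}B_s$, which has character $b_{ws}b_s$. So $\pb_w=\sum_u a_ub_u$ with every $a_u$ a non-negative integer. Let $x$ be maximal among the elements $u\neq w$ with $a_u\neq0$.

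\begin{lemma}\label{lem:last}
We have $w(n)<x(n)$.
\end{lemma}

\begin{proof}
Since $x<w$, we have $w(n)\leq x(n)$. Suppose that equality holds. Then $x$ and $w$ lie in one coset $dS_{n-1}$, with $d$ minimal. Write $w=du$. The object $B_w$ is a summand of $B_{\un d}B_u$, whose character is $b_{\un d}b_u$ because $n-1<\Nt(p)$. By Lemma \ref{lem:coset}, $b_x$ does not occur in this character. This contradicts $a_x>0$.
\end{proof}

We now work in $S_{2n}$, with $W_I=S_n\times S_n$ and $s=s_n$. Regard $w$ and $x$ as elements of the first factor. Let $w'$ and $x'$ be their conjugates by the longest element of $S_{2n}$, which lie in the second factor. This conjugation is a diagram automorphism, so it preserves both canonical bases. Put $\alpha=x(n)$ and $\alpha'=x'(n+1)=2n+1-\alpha$. By Lemma \ref{lem:last},
\begin{equation}\label{eq:alpha}
w(n)<\alpha,\qquad w'(n+1)>\alpha'.
\end{equation}

The intervals $[\alpha,n]$ and $[n+1,\alpha']$ have the same length. Let $d$ be the permutation which exchanges them, preserving the order within each, and fixes everything else. Thus $d(\alpha)=n+1$ and $d(\alpha')=n$. Put $d_0=sd$ and $z=dxx'$. The following facts are immediate.
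\begin{enumerate}
\item Both $d$ and $d_0$ are minimal in their $W_I$-cosets, and $\ell(d_0)=\ell(d)-1$.
\item We have $zs=d_0xx'<z$.
\item Every $y\in d_0W_I$ satisfies $sy>y$.
\item For $u\in W_I$, we have $dus<du$ if and only if $u(n)\geq\alpha$ and $u(n+1)\leq\alpha'$.
\end{enumerate}
Choose a reduced word $\un d$ beginning with $s$, and define
\[
\Phi(M)=B_{\un d}\,M\,B_s,\qquad K=\Phi(B_wB_{w'}).
\]

\begin{lemma}\label{lem:char}
In $\ch K$, the coefficient of $b_y$ is an integer for every $y>z$, and the coefficient of $b_z$ lies in $a_x^2(v+v^{-1})+\Z$.
\end{lemma}

\begin{proof}
Write $\pb_w\,\pb_{w'}=\sum_{u\in W_I}c_ub_u$. The $c_u$ are integers, and $c_{xx'}=a_x^2$. By Lemma \ref{lem:coset}, $b_{\un d}b_u$ is $b_{du}$ plus a combination of elements $b_y$ with $yW_I<dW_I$. These $y$ satisfy $sy<y$, since $\un d$ begins with $s$. So $y\notin d_0W_I$ by (3).

If $b_yb_s$ involved some $b_{y'}$ with $y'\geq z$, then $y\geq zs$ by the lifting property of the Bruhat order. We would have $d_0W_I<yW_I<dW_I$, which is impossible by (1). Hence, for the coefficients in question, $\ch K$ agrees with $\sum_u c_u\,b_{du}b_s$.

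The terms with $dus>du$ have integer coefficients. The others are equal to $c_u(v+v^{-1})b_{du}$, and they are relevant only when $u\geq xx'$. By the maximality of $x$, this forces $u\in\{xx',xw',wx',ww'\}$. By (4) and \eqref{eq:alpha}, only $u=xx'$ has $dus<du$.
\end{proof}

\begin{lemma}\label{lem:nosummand}
No shift of $B_z$ is a summand of $K$.
\end{lemma}

\begin{proof}
Let $\un u$ and $\un u'$ be words in the first and second factors of $W_I$. Consider a subexpression of $\un d\,\un u\,\un u's$ with product $z$. Before the last letter its product is $dxx'$ or $d_0xx'$. So its part in $\un d$ has product in $dW_I\cup d_0W_I$, and by (1) this product is $d$ or $d_0$. Its parts in $\un u$ and $\un u'$ then have products $x$ and $x'$. There are two consequences.

First, if $u<x$, there is no such subexpression. By Proposition \ref{prop:LL}, every morphism from $\Phi(B_{\un u}B_{\un x'})$ to $B_{\un z}$ is then lower at $z$. The same holds with the two factors exchanged.

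Second, take $\un u=\un w$ and $\un u'=\un w'$. Since $d$ and $d_0$ are minimal coset representatives, the steps of a light leaf belonging to $\un w$ and $\un w'$ can be carried out without involving the strands to their left. So the light leaves may be chosen in the form $\chi\circ\Phi(g\otimes g')$. Here $g$ and $g'$ are light leaves for $\un w$ and $\un w'$, and $\chi$ is a light leaf for $\un d\,\un x\,\un x's$. The subexpression for $\chi$ omits exactly one letter, so $\deg\chi\geq-1$.

Restrict to the summand $B_wB_{w'}$, and absorb coefficients from $R$ into $\chi$. We find that, modulo morphisms lower at $z$, every morphism $K\to B_{\un z}$ is a sum of morphisms $\chi\circ\Phi(g\otimes g')$ with
\[
g\colon B_w\to B_{\un x},\qquad g'\colon B_{w'}\to B_{\un x'},\qquad \chi\colon\Phi(B_{\un x}B_{\un x'})\to B_{\un z}
\]
all homogeneous and $\deg\chi\geq-1$. Likewise, every morphism $B_{\un z}\to K$ is, modulo lower morphisms, a sum of morphisms $\Phi(f\otimes f')\circ\chi'$ with $\deg\chi'\geq-1$.

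Suppose that a shift of $B_z$ is a summand of $K$. Then, modulo morphisms lower at $z$, the identity of $B_{\un z}$ is a sum of degree zero morphisms
\begin{equation}\label{eq:term}
\chi\circ\Phi(gf\otimes g'f')\circ\chi'.
\end{equation}
Modulo morphisms lower at $x$, the endomorphism $gf$ of $B_{\un x}$ is a homogeneous element of $R$. This element is not a non-zero constant. Otherwise $gf$ would induce an automorphism of the summand $B_x$, and $B_x$ would be a summand of a shift of the indecomposable object $B_w$. So either $gf$ is lower at $x$, or $\deg(gf)\geq2$. The same is true of $g'f'$.

If $gf$ or $g'f'$ is lower, then \eqref{eq:term} is lower at $z$ by the first consequence above. If neither is lower, then \eqref{eq:term} has degree at least $2+2-1-1>0$, which is excluded. Thus the identity of $B_{\un z}$ is lower at $z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
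Suppose that $\E_y$ is perverse for every $y\in S_{2n}$. Decompose $K$, so that $\ch K=\sum m_{y,j}v^j\,\pb_y$ with $m_{y,j}\geq0$. Each $\pb_y$ is a non-negative integer combination of the $b_{y'}$ with $y'\leq y$. By Lemma \ref{lem:char}, $vb_z$ occurs in $\ch K$, so $m_{y,1}>0$ for some $y\geq z$. Then $vb_y$ occurs in $\ch K$, and the same lemma gives $y=z$. This contradicts Lemma \ref{lem:nosummand}.
\end{proof}

\section{Geometry}\label{sec:geometry}

Let $P$ and $Q_1,\dots,Q_L$ be standard parabolic subgroups of $G$. Consider the smooth projective variety
\[
\X=Q_1\times^B\cdots\times^BQ_L/B
\]
and the multiplication map $f\colon\X\to G/P$.

\begin{lemma}\label{lem:conn}
The non-empty fibres of $f$ are connected.
\end{lemma}

\begin{proof}
The image of $f$ is a Schubert variety, and hence is normal. The preimage of its open $B$-orbit is irreducible, and the stabiliser in $B$ of a point of this orbit is connected. So the general fibre is connected. The lemma follows from Zariski's main theorem.
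\end{proof}

Choose a permutation $\pi_t$ in the Weyl group of each $Q_t$, and put $y_t=\pi_1\cdots\pi_t$. We think of $1,\dots,N$ as \emph{strands}, with strand $y_t(i)$ in position $i$ after step $t$. Let $U_t$ be the group of lower unitriangular matrices in the Levi subgroup of $Q_t$. The map
\begin{equation}\label{eq:chart}
U_1\times\cdots\times U_L\to\X,\qquad(u_t)\mapsto[\pi_1u_1,\dots,\pi_Lu_L]
\end{equation}
is a $T$-stable open chart around the fixed point $o=[\pi_1,\dots,\pi_L]$. The torus acts linearly on the matrix entries. The $(i,j)$ entry of $u_t$, where $i>j$, has weight
\begin{equation}\label{eq:weight}
\ep_{y_t(i)}-\ep_{y_t(j)}.
\end{equation}
The corresponding coordinate axis is sent by $f$ to the orbit of $y_LP$ under the root subgroup with this root. So its image has a non-zero tangent vector exactly when, after step $L$, strand $y_t(i)$ lies in a later block of $P$ than strand $y_t(j)$. Non-zero tangent vectors with distinct weights are linearly independent.

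We shall arrange that different coordinates belong to different pairs of strands, by using the following orders. Fix $x\in S_n$. Besides its usual order, the set $[n]=\{1,\dots,n\}$ has the \emph{$x$-order} $x(1),\dots,x(n)$. For $1\leq r\leq l$, define a lexicographic order $<_r$ on $[n]^l$ as follows. First compare the coordinates $l,l-1,\dots,r+1$ in the usual order. Then compare the coordinates $1,2,\dots,r-1$ in the $x$-order. Last compare coordinate $r$ in the usual order. Define $<_r'$ in the same way, but with the $x$-order on coordinate $r$. An \emph{$r$-line} is a set of $n$ points which agree outside coordinate $r$.

\begin{lemma}\label{lem:orders}
Consider the sequence of orders $<_1,<_1',<_2,<_2',\dots,<_l,<_l'$.
\begin{enumerate}
\item Each $r$-line is an interval for $<_r$, and $<_r'$ is obtained from $<_r$ by permuting each $r$-line by $x$.
\item Two points of an $r$-line can change their relative order only in passing from $<_r$ to $<_r'$.
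\item Two points which lie on no common line change their relative order at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are clear from the definition. For the third, let $i<j$ be the smallest and largest coordinates in which the points differ. For $r<j$, both $<_r$ and $<_r'$ compare the points by coordinate $j$ in the usual order. For $r\geq j$, both compare them by coordinate $i$ in the $x$-order.
\end{proof}

\section{Packing}

For $x\in S_n$, let $O_x$ be the translate by $x$ of the big open cell around the base point of the flag variety. It is an open neighbourhood of $xB$.

\begin{lemma}\label{lem:indec}
An external product of complexes of the form $\E_w|_{O_x}$, with $x\leq w$, is indecomposable.
\end{lemma}

\begin{proof}
Let $y<w$, and let $i$ be the inclusion of $C_y$. We first claim that $i^!\E_w\to i^*\E_w$ is zero on cohomology sheaves. Both complexes are sums of shifted constant sheaves. If the claim failed, a shift of $i_*\un k$ would be a summand of the restriction of $\E_w$ to the open set $\bigcup_{z\geq y}C_z$. But the restriction of an indecomposable parity complex to an open union of strata is indecomposable or zero \cite[Proposition 2.11]{JMW}. This proves the claim.

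Now put $\mathcal A=\E_w|_{O_x}$. Its restriction to the connected set $C_w\cap O_x$ is a shifted constant sheaf of rank one. So if $\mathcal A$ is decomposable, it has a non-zero summand $\mathcal A'$ which vanishes there. Choose $y$ maximal such that $\mathcal A'$ is non-zero on $C_y\cap O_x$. Then $i^!\mathcal A'\to i^*\mathcal A'$ is an isomorphism of non-zero complexes, contradicting the claim. Thus $\mathcal A$ is indecomposable, and $\End^0(\mathcal A)$ is local.

The finite dimensional graded algebra $\End^\bullet(\mathcal A)$ maps onto $k$ by its action on a stalk in $C_w$. The kernel is spanned by homogeneous elements, and each of these is nilpotent. By a theorem of Wedderburn, a finite dimensional algebra spanned by nilpotent elements is nilpotent. So $\End^\bullet(\mathcal A)$ has a nilpotent ideal of codimension one. This property passes to tensor products. By the K\"unneth formula, an external product of such complexes has no idempotent endomorphisms other than $0$ and $1$.
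\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pack}]
Put $a=\amp(w)$, and choose $x$ with $H^{a-\ell(x)}(\E_w)_x\neq0$. Take $q$ disjoint intervals of $n^l$ strands, and identify each of them with $([n]^l,<_1)$. On each interval, run through the orders of Lemma \ref{lem:orders} using steps of two kinds.

To pass from $<_r$ to $<_r'$, use one step for each $r$-line. In this step, $Q_t$ is the parabolic subgroup whose Levi subgroup has one non-trivial block $GL_n$, placed on that line. We take $\pi_t=x$, and put the sheaf $\E_w$ on $Q_t/B$. There are $g=q\,l\,n^{l-1}$ such steps in all.

To pass from $<_r'$ to $<_{r+1}$, use a shortest sequence of adjacent transpositions. For each transposition $s$, let $Q_t$ be the minimal parabolic subgroup for $s$, take $\pi_t=s$, and put the sheaf $\E_s=\un k[1]$ on $Q_t/B$. Let $g'$ be the number of these steps.

By Lemma \ref{lem:orders}, each pair of strands lies in the non-trivial Levi block of at most one step. Hence $z=\pi_1\cdots\pi_L$ has length $g\ell(x)+g'$. Take $P=B$ in \S\ref{sec:geometry}. The weights \eqref{eq:weight} are distinct, and no pair of strands changes order after the step which involves it. So the differential of $f$ at $o$ is injective. By Lemma \ref{lem:conn}, it follows that $f^{-1}(zB)=\{o\}$.

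Let $O$ be the chart \eqref{eq:chart}, and choose a cocharacter of $T$ which contracts $O_z$ to $zB$. Since the differential is injective, this cocharacter also contracts $O$ to $o$. Hence $f(O)\subset O_z$. Conversely, a point of $f^{-1}(O_z)$ flows to a point of $f^{-1}(zB)=\{o\}$, and so lies in $O$. Thus $O=f^{-1}(O_z)$. The map $O\to O_z$ is an equivariant map between affine spaces with positive weights, and its differential at the origin is injective. By the graded Nakayama lemma, it is a closed embedding.

Let $\mathcal K$ be the convolution of the chosen sheaves, that is, the pushforward under $f$ of their twisted external product. It is a self-dual parity complex \cite[Theorem 4.8]{JMW}. On the chart $O$, the twisted product is the ordinary external product of $g$ copies of $\E_w|_{O_x}$ and $g'$ copies of $\E_s|_{O_s}$. By Lemma \ref{lem:indec}, $\mathcal K|_{O_z}$ is therefore indecomposable.

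So exactly one summand $\E_y[j]$ in a decomposition of $\mathcal K$ is non-zero on $O_z$. As $\mathcal K$ is self-dual, $\E_y[-j]$ is a summand too, and hence $j=0$. The stalk of $\E_y$ at $z$ is thus the stalk of $\mathcal K$. This is non-zero in degree $g(a-\ell(x))-g'=ga-\ell(z)$. Therefore $\amp(y)\geq ga$.
\end{proof}

\section{Intersection forms}

A \emph{wiring} consists of a finite set of \emph{blocks}, totally ordered from bottom to top, and a finite sequence of \emph{moves}. Each block $u$ has a size $n_u\geq1$ and variables $x_{u,1},\dots,x_{u,n_u}$. There are three kinds of move, and each has an operator on the integral polynomial ring in all these variables.
\begin{enumerate}
\item A \emph{crossing} exchanges two blocks which are adjacent in the current order. Its operator is the identity.
\item A \emph{touch} involves two adjacent blocks $u<u'$ and leaves the order unchanged. Its operator is multiplication by $x_{u',1}-x_{u,n_u}$.
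\item An \emph{internal move} is a pair $(u,i)$ with $1\leq i<n_u$. Its operator is the Demazure operator $\partial_{u,i}=(x_{u,i}-x_{u,i+1})^{-1}(1-s_{u,i})$, where $s_{u,i}$ exchanges these two variables.
\end{enumerate}
We require that \emph{no pair of blocks takes part in more than one move}. In particular, two blocks which touch never cross. We also require that there are as many touches as internal moves. Applying the operators to $1$, in the order of the moves, then gives an integer. We call it the \emph{value} of the wiring.

\begin{proposition}\label{prop:wiring}
If a wiring has non-zero value $\kappa$ and $p$ divides $\kappa$, then $\Nt(p)\leq\sum_un_u$.
\end{proposition}

We use the following case of the multiplicity formula of \cite[\S3]{JMW}; see also \cite[\S3]{W2}. Let $Y\to G/B$ be a proper $B$-equivariant map from a smooth variety, such that the pushforward $\mathcal K$ of $\un k[\dim Y]$ is a parity complex. Let $Y_z$ be the preimage of the opposite Schubert cell through $zB$, which is smooth. Suppose that the fibre $F$ over $zB$ is smooth and connected, with $2\dim F=\dim Y_z$. Let $e$ be the Euler number of the normal bundle of $F$ in $Y_z$. Then the multiplicity of $\E_z$ in $\mathcal K$ is $1$ if $e\neq0$ in $k$, and is $0$ otherwise.

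\begin{proof}
Read the wiring backwards. Replace each block $u$ by $n_u$ strands, and number the $N=\sum n_u$ strands from bottom to top at the start of the reversed wiring. Convert its moves into a word $s_1\cdots s_L$ in simple reflections as follows. An internal move $(u,i)$ gives the reflection in the $i$th and $(i+1)$st positions of $u$. A touch gives the reflection at the boundary between the two blocks. A crossing gives a reduced word for the permutation which exchanges the two blocks and preserves the order within each. Let $\nu$ be the number of internal letters, which is also the number of touch letters.

Let $\X$ be the Bott--Samelson variety of this word, and let $P$ be the parabolic subgroup given by the block sizes in their last order. Let $x$ be the product of the crossing letters. It is minimal in $xW_P$. Since no two blocks cross twice, $\ell(x)=L-2\nu$.

We first determine the fibre of $f\colon\X\to G/P$ over $xP$. Write $\C^N=\bigoplus V_u$ according to the blocks, and view a point of $\X$ as a sequence of flags. Let $F$ consist of the following sequences. Between moves, the flag is the concatenation of complete flags in the spaces $V_u$, taken in the current order of the blocks. Only internal moves change the flags in the $V_u$. During a crossing, the flags in the two blocks are shuffled as prescribed by the reduced word. Then $F\subset f^{-1}(xP)$, and $F$ is a product of Bott--Samelson varieties, one for each block. It is smooth, projective and connected of dimension $\nu$.

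The $T$-fixed points of $F$ have $\pi_t=s_t$ at crossing letters, $\pi_t=1$ at touch letters, and either choice at internal letters. Consider the chart \eqref{eq:chart} at such a point. The axes of the internal letters lie in $F$. The axes of the other letters belong to distinct pairs of strands. The two strands of such a pair lie in different blocks, and keep their relative order from then on. By \S\ref{sec:geometry}, these axes have linearly independent images under $df$.

So $\ker df$ has dimension $\nu$ at every fixed point of $F$. By semicontinuity and the Borel fixed point theorem, it has dimension $\nu$ everywhere on $F$. Hence $F$ is a connected component of the fibre. By Lemma \ref{lem:conn}, it is the whole fibre.

Let $Y_x$ be the preimage of the opposite Schubert cell through $xP$. It is smooth of dimension $L-\ell(x)=2\nu$. At a fixed point of $F$, the weight \eqref{eq:weight} is a positive root for a crossing letter and a negative root for a touch letter. So the tangent space of $Y_x$ is spanned by the axes of the internal letters and the touch letters. The weights of the normal bundle of $F$ in $Y_x$ are therefore those of the touch letters.

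Identify the characters $\ep_i$ with the variables $x_{u,j}$ of the corresponding strands. Let $\sigma_t\in\prod_uS_{n_u}$ be the product of the reflections $s_{u,i}$ chosen at the internal letters up to step $t$. The weight \eqref{eq:weight} is $\sigma_t(x_{u',1}-x_{u,n_u})$ at a touch and $\sigma_t(x_{u,i+1}-x_{u,i})$ at an internal letter. By localisation, the Euler number of the normal bundle is
\[
\sum_{F^T}\ \frac{\prod_{\text{touch}}\sigma_t(x_{u',1}-x_{u,n_u})}{\prod_{\text{internal}}\sigma_t(x_{u,i+1}-x_{u,i})}.
\]
Sum over the choices one at a time, starting from the last letter, and use
\[
(1+s_{u,i})\frac{\varphi}{x_{u,i+1}-x_{u,i}}=-\partial_{u,i}\varphi .
\]
The last letter comes from the first move of the original wiring, so the result is $(-1)^\nu\kappa$.

Finally, put $Y=\X\times_{G/P}G/B$, and let $z$ be the longest element of $xW_P$. The opposite cell through $zB$ maps isomorphically onto the opposite cell through $xP$, so $Y_z\cong Y_x$. The pushforward of $\un k[\dim Y]$ is the convolution of $\E_{s_1},\dots,\E_{s_L}$ and $\E_{w_P}$, where $w_P$ is the longest element of $W_P$. It is a parity complex whose character does not depend on $k$. By the multiplicity formula, $\E_z$ occurs in it once over $\Q$ and not at all over $\F_p$. So the $p$-canonical basis of $S_N$ is not the Kazhdan--Lusztig basis.
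\end{proof}

\section{Arithmetic}

We now construct wirings whose values run through all residues modulo $p$. The operators of a wiring commute with multiplication by any polynomial which is symmetric in the variables of each block. So the value may be computed modulo the ideal generated by the homogeneous such polynomials of positive degree. We do this throughout the section.

We use three kinds of block.
\begin{itemize}
\item A \emph{singleton} has size $1$. Its variable is zero.
\item A \emph{relay} has size $2$. Its variables are $z$ and $-z$, with $z^2=0$, and we name the relay after $z$. Its internal move extracts the coefficient of $z$.
\item A \emph{processor} has size $7$. We write $x_1,\dots,x_7$ for its variables and $\partial_1,\dots,\partial_6$ for its Demazure operators. We put $\om_j=x_1+\dots+x_j$, so that $\om_0=\om_7=0$.
\end{itemize}
A touch between relays $z$ and $z'$ multiplies by $z+z'$. A touch between a processor and a relay $z$ multiplies by $x_1+z$ if the relay is below, and by $z-x_7$ if it is above. For a singleton, put $z=0$ in these formulas.

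\begin{remark}
Take four relays $z<a<a'<z'$. Let $z$ touch $a$ and $a'$ touch $z'$. Then cross $a$ and $a'$, and let $z$ touch $a'$ and $a$ touch $z'$. Finish with one internal move in each relay. The value is the coefficient of $zaa'z'$ in $(z+a)(a'+z')(z+a')(a+z')$, which is $2$. This recovers the known $2$-torsion for $GL_8$.
\end{remark}

For $1\leq i\leq5$, define operators on the polynomials of a processor by
\[
G_i(z)=\partial_i\cdots\partial_1\circ x_1^{i-1}(x_1+z),\qquad
G_i'(z)=\partial_{7-i}\cdots\partial_6\circ(-x_7)^{i-1}(z-x_7).
\]
The first requires $i$ touches from below, and the second $i$ touches from above. Put $G_i=G_i(0)$.

\begin{lemma}\label{lem:G}
Both $G_i(z)$ and $G_i'(z)$ fix $1$. For $1\leq j\leq6$,
\begin{align*}
G_i(z)\,\om_j&=\begin{cases}\om_{j-1}+\om_{i+1}+z&\text{if }j\leq i,\\ \om_j&\text{if }j>i,\end{cases}\\
G_i'(z)\,\om_j&=\begin{cases}\om_{j+1}+\om_{6-i}+z&\text{if }j\geq7-i,\\ \om_j&\text{if }j<7-i.\end{cases}
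\end{align*}
\end{lemma}

\begin{proof}
Put $\Delta=\partial_i\cdots\partial_1$. Then $\Delta(x_1^m)=h_{m-i}$, where $h_d$ is the complete symmetric polynomial of degree $d$ in $x_1,\dots,x_{i+1}$. So $G_i(z)1=1$. If $j>i$, then $\om_j$ commutes with $\Delta$, and is therefore fixed.

Let $2\leq j\leq i$. We have $\partial_{j-1}x_j=x_{j-1}\partial_{j-1}-1$, and $\partial_j$ kills $\partial_{j-2}\cdots\partial_1x_1^m$. It follows that $\Delta(x_jx_1^m)=x_{j-1}h_{m-i}$. Hence, for $1\leq j\leq i$,
\[
\Delta(\om_jx_1^m)=h_{m+1-i}+\om_{j-1}h_{m-i}.
\]
The cases $m=i$ and $m=i-1$ give the formula for $G_i(z)$. The substitution $x_j\mapsto-x_{8-j}$ exchanges $\om_j$ with $\om_{7-j}$ and $\partial_j$ with $\partial_{7-j}$. It gives the formula for $G_i'(z)$.
\end{proof}

\begin{lemma}\label{lem:program}
Let $r\geq1$, put $\rho=2^r$, and let $c$ be an integer with $0\leq c<\rho$. There is a polynomial $\varphi_c$, obtained from $1$ by Demazure operators and at most $19r+5$ multiplications by $x_1$, such that
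\begin{equation}\label{eq:output}
G_3'(t)\,G_2'(y)\,G_1'(z)\,\varphi_c\,\big|_{x_1=\dots=x_7=0}=z+\rho y+\big(2^{r-1}c+\rho(\rho+1)\big)t .
\end{equation}
\end{lemma}

\begin{proof}
For $i=3,4,5$ put $A_i=G_1G_i$ and $D_i=G_iG_2^2$. These use $i+1$ and $i+4$ multiplications by $x_1$ respectively. By Lemma \ref{lem:G}, both fix $\om_j$ for $j>i$, and
\[
A_i\om_2=\om_2+\om_{i+1},\qquad D_i\om_2=2\om_2+2\om_{i+1}.
\]
Since $G_1(x_1)=\om_2$, we have
\[
D_4^{r-1}A_4A_5G_1(x_1)=2^{r-1}\om_2+(\rho-1)\om_5+\om_6 .
\]
Write $c=\sum_{i=0}^{r-1}e_i2^i$ in binary, and apply $D_3A_3^{e_i}$ for $i=0,\dots,r-1$ in turn. The result is
\[
\varphi_c=2^{2r-1}\om_2+a\,\om_4+(\rho-1)\om_5+\om_6,\qquad a=2^{r-1}c+\rho(\rho-1).
\]
The number of multiplications used is at most $13+8(r-1)+11r=19r+5$.

By Lemma \ref{lem:G},
\begin{align*}
G_1'(z)\varphi_c&=2^{2r-1}\om_2+a\,\om_4+\rho\,\om_5+z,\\
G_2'(y)G_1'(z)\varphi_c&=2^{2r-1}\om_2+(a+\rho)\om_4+\rho\,\om_6+z+\rho y.
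\end{align*}
Applying $G_3'(t)$ and setting the $x_i$ to zero gives $z+\rho y+(a+2\rho)t$, as required.
\end{proof}

\begin{proposition}\label{prop:value}
Let $r\geq1$ and $h\geq19r+5$. Put $\rho=2^r$ and $M=\binom{2h}{h}$. For each integer $C$ with $0\leq C<\rho^M$, there is a wiring of total size at most $17M$ whose value is
\[
2^{r-1}C+\rho(\rho+1)(1+\rho+\dots+\rho^{M-1}).
\]
\end{proposition}

\begin{proof}
Write $C=\sum_{j=1}^Mc_j\rho^{j-1}$ with $0\leq c_j<\rho$. We use the orders $<_i$ of Lemma \ref{lem:orders} on $\{0,1\}^{2h}$, with $x$ the identity permutation. From bottom to top, the blocks start in four layers.
\begin{enumerate}
\item A processor for each vector in $\{0,1\}^{2h}$ with $h$ ones, and a singleton for each vector with $h-1$ ones, all in the order $<_1$.
\item Triples $(z_j,*,y_j)$ for $j=1,\dots,M$, where each $*$ is a singleton. The $z_j$ and $y_j$ are relays, except that $z_1$ and $y_M$ are singletons.
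\item $M$ pairs of singletons.
\item Relays $t_1,\dots,t_M$.
\end{enumerate}
The total size is at most $8M+5M+2M+2M=17M$. Number the processors $1,\dots,M$ from bottom to top in the order $<_{2h}$.

The first moves are touches between $y_j$ and $z_{j+1}$, and between $t_j$ and $t_{j+1}$, for $1\leq j<M$.

Next, take layer (1) through the orders $<_1,\dots,<_{2h}$, using a shortest sequence of crossings between consecutive orders. In the order $<_i$, a processor with a one in coordinate $i$ lies directly above the singleton obtained by changing this one to a zero. These two blocks are allowed to touch at that time. By Lemma \ref{lem:orders}, they never cross, and no pair crosses twice. Each processor thus has $h$ opportunities to multiply by $x_1$. We use these, together with internal moves, to make processor $j$ produce the polynomial $\varphi_{c_j}$.

Now slide the blocks of layer (2) down, preserving their relative order, until the $j$th triple lies directly above processor $j$. The block $z_j$ touches the processor. Then $*$ crosses $z_j$ and touches the processor. Then $y_j$ crosses both and touches the processor. With suitable internal moves in between, this applies $G_2'(y_j)G_1'(z_j)$. Treat layer (3) and then layer (4) in the same way, so as to apply $G_3'(t_j)$ to processor $j$. The last moves are one internal move in each relay.

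In these stages, each sliding block crosses a given block at most once, and it stops above the processor which it touches. Also $y_j$ stays below $z_{j+1}$, and $t_j$ stays below $t_{j+1}$. So no pair of blocks is used twice.

Each operator $G_i$ or $G_i'$ has as many touches as internal moves. The other touches are the $2(M-1)$ initial ones and the first multiplication by $x_1$ in each processor. There are $3M-2$ of these, which is the number of relays. So we have a wiring.

The value is a constant, so we may set the processor variables to zero before the internal moves in the relays. Put $\gamma_j=2^{r-1}c_j+\rho(\rho+1)$. By \eqref{eq:output}, the value is the coefficient of the product of all the relay variables in
\[
\prod_{j=1}^M(z_j+\rho y_j+\gamma_jt_j)\ \prod_{j=1}^{M-1}(y_j+z_{j+1})\ \prod_{j=1}^{M-1}(t_j+t_{j+1}),
\]
where $z_1=y_M=0$. Modulo squares, the last product is $\sum_i\prod_{j\neq i}t_j$. So exactly one factor of the first product, say the $i$th, contributes its $t$-term. Working up from $z_1=0$, the factors with $j<i$ must contribute $\rho y_j$. Working down from $y_M=0$, those with $j>i$ must contribute $z_j$. The choices in the middle product are then forced, and they supply the remaining variables. The value is therefore $\sum_i\gamma_i\rho^{i-1}$.
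\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Given $N$, let $h$ be maximal such that $M=\binom{2h}{h}$ satisfies $17M\leq N$. Then $4^h\geq M>N/68$. Put $r=\lfloor(h-5)/19\rfloor$, so that $r\geq\frac1{38}\log_2N-O(1)$. Since $38\cdot68<2600$, we have $\rho^M=2^{rM}\geq N^{N/2600}$ for all large $N$.

Let $p\leq\rho^M$ be prime. If $p$ is odd, we can choose $C$ in Proposition \ref{prop:value} so that the value is divisible by $p$. If $p=2$, we take $C=0$. The value is positive, so Proposition \ref{prop:wiring} gives $\Nt(p)\leq17M\leq N$.
\end{proof}

\section{Conclusion}

We first prove the bound in the opposite direction.

\begin{proof}[Proof of Proposition \ref{prop:count}]
Call an integer matrix \emph{small} if its dimensions, and the number of digits of its entries, are at most $2^{O(N^2)}$. A non-zero minor of a small matrix has at most $2^{O(N^2)}$ prime factors.

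Let $R=\Z[x_1,\dots,x_N]$. For a reduced word $\un w=s_1\cdots s_L$, the cohomology of the Bott--Samelson variety is the $R$-module
\[
V_{\un w}=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_L}}\Z .
\]
Over the invariants of the $i$th simple reflection, $R$ is free with basis $1,x_i$. In this basis, the entries of the matrix of any $x_j$ are polynomials of degree at most two, with at most two terms and coefficients $\pm1$. By induction on $L\leq N^2$, the $x_j$ act on $V_{\un w}$ by small matrices.

Let $k$ have characteristic zero or greater than $N$. By \cite{So}, hypercohomology identifies the morphisms between Bott--Samelson sheaves with the $R$-linear maps between the modules $V_{\un w}\otimes k$. So the multiplicity of a given shift of $\E_z$ in the Bott--Samelson sheaf of $\un w$ is the rank of a composition pairing. This pairing is between the maps $V_{\un z}\otimes k\to V_{\un w}\otimes k$ of a given degree and the maps of the opposite degree in the reverse direction. Its value is the scalar by which the composite acts on the line $H^0$.

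Both spaces of maps are kernels of small matrices. Discard the primes dividing one non-zero minor of maximal size in each of these matrices. Cramer's rule then gives small integer bases of the two kernels, valid both over $\Q$ and over $\F_p$. The matrix of the pairing in these bases is small. Discard also the primes dividing one of its non-zero minors of maximal size, if it has any. For the remaining $p>N$, the multiplicity over $\F_p$ is the same as over $\Q$.

Fix one reduced word for each permutation. There are $2^{O(N^2)}$ choices of $z$, $w$ and the shift, so $2^{O(N^2)}$ primes are discarded in all. For every other prime $p>N$, induction on $w$ gives $\pb_w=b_w$ for all $w\in S_N$. This proves the first statement. If $c'$ is small enough, it shows that for large $X$ at most $\sqrt X$ primes $p\leq X$ have $\Nt(p)\leq c'\sqrt{\log X}$. The second statement follows.
\end{proof}

It remains to assemble the main theorem.

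\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=2\Nt(p)$. If $\Nt(p)$ is large, Theorem \ref{thm:torsion} applied in rank $\Nt(p)-1$ shows that
\[
2600\log p>(\Nt(p)-1)\log(\Nt(p)-1).
\]
Hence there is an absolute constant $A$ such that $n\log n\leq A\log p$ for every prime $p$. Take $c=1/(4A)$, and suppose that $p^m\leq N^{cN}$. Then
\[
4m\,n\log n\leq N\log N .
\]
In particular $N\geq n$.

By Theorem \ref{thm:double}, there is $w\in S_n$ with $\amp(w)\geq1$. Put $l=\lfloor\log N/\log n\rfloor$ and $q=\lfloor N/n^l\rfloor$. Both are positive. Theorem \ref{thm:pack} gives $y\in S_N$ with
\[
\amp(y)\geq q\,l\,n^{l-1}\geq\frac N{2n}\cdot\frac{\log N}{2\log n}\geq m .\qedhere
\]
\end{proof}

\end{document}
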